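\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}
\newtheorem{es}[teo]{Example}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\G{\mathcal G_k}
\def\W{\mathcal W}
\def\N{\mathcal N}
\def\B{\mathrm B}
\def\HH{\mathrm H}
\def\E{\mathrm E}
\def\q{\mathfrak q}
\def\eps{\varepsilon}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{spt}

\begin{document}

\title[De Giorgi's Higher Order Flows]{Convergence and Singular Limits of De~Giorgi's Higher Order Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De~Giorgi conjectured, and Eminenti and Mantegazza proved for $k>[n/2]+2$, that a compact $n$--dimensional submanifold of $\R^{n+m}$ stays smooth forever under the gradient flow of
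$$
\int_M 1+\eps|\nabla^k\eta^M|^2\,d\mu\,,
$$
where $\eta^M$ is the squared distance function. We show that in this range, which is optimal, the whole flow converges smoothly, with bounds depending only on the initial energy.

We then let $\eps\to0$ and go beyond the first singularity of the mean curvature flow. If the latter shrinks to a round point, the flows converge to it uniformly for all times, as expected by Bellettini, Mantegazza and Novaga. For any oriented initial submanifold, halving $\eps$ finitely many times along each flow gives subsequential convergence to a global varifold solution of mean curvature flow. For curves this solution is an integral Brakke flow.
\end{abstract}

\maketitle

\section{Introduction}

Two of the problems posed by Ennio~De~Giorgi in~\cite{DG} concern the functionals
$$
\G^\eps(\varphi)=\int_M 1+\eps|\nabla^k\eta^M|^2\,d\mu=\Vol(\varphi)+\eps\W(\varphi)\,,\qquad \G=\G^1\,.
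$$
They can be summarized as follows.

\smallskip
{\em If $k$ is large enough, the gradient flow of $\G^\eps$ never becomes singular. As $\eps\to0$, these flows approach the motion by mean curvature.}
\smallskip

Here $\varphi:M\to\R^{n+m}$ is a smooth immersion of a closed connected $n$--manifold and $\mu$ is the induced measure. The function $\eta^M$ is the squared distance from a small embedded piece of the image, and $\nabla^k\eta^M$ is its Euclidean differential of order $k\geq3$.

Eminenti and Mantegazza~\cite[Theorem~3.1]{EM}, building on~\cite{AM,Ma}, proved the first statement for $k>[n/2]+2$. They also obtained convergence to a critical point along a sequence of times, up to translations and reparametrizations. Full convergence was later shown for the elastic flow of curves~\cite{Po} and, for the related functionals $\int1+|\nabla^k\nu|^2\,d\mu$ of hypersurfaces, by Mantegazza and Pozzetta~\cite{MP}.

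The second statement was proved by Bellettini, Mantegazza and Novaga~\cite{BMN} before the first singular time of the mean curvature flow (see~\cite{BLNS} for curves with fixed endpoints). They asked for a limit defined for all times. As the simplest open case they singled out a convex hypersurface after its extinction. We know of no earlier result beyond the first singular time.

We prove three theorems, all for $k>[n/2]+2$.

Theorem~\ref{conv} strengthens the theorem of~\cite{EM}. In every dimension and codimension the maps $\varphi_t$ themselves converge smoothly, at least at a polynomial rate. Moreover, the distance travelled by the points after any fixed positive time is bounded in terms of the initial energy alone.

This uniformity leads to Theorem~\ref{round}, which settles the open case of~\cite{BMN}. If the mean curvature flow shrinks to a round point, De~Giorgi's flows converge to it uniformly on $M\times[0,+\infty)$. For other singularities the pointwise limit need not move by mean curvature (Example~\ref{torus}), so we turn to varifolds.

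Theorem~\ref{limit} allows arbitrary singularities, at the price of one change in De~Giorgi's procedure. We halve $\eps$ whenever $\eps\W$ reaches a threshold $\sigma$, where $\sigma\to0$ as slowly as we wish. This happens at most $C/\sigma$ times, and the submanifold itself is never modified. The resulting flows subconverge, for all times, to a varifold solution of mean curvature flow, and their time slices are asymptotically integral. For curves in any codimension the limit is an integral Brakke flow.

We do not prove that the halvings can be omitted in general. For $n\geq2$ we obtain Brakke's inequality only under an additional integral bound.

The first theorem uses the \L ojasiewicz--Simon inequality~\cite{Si,Ch}, as in~\cite{MP,Po}. The halving is a parabolic relative of Struwe's monotonicity trick, which makes the penalization small in Rivi\`ere's viscosity method~\cite{Ri}. In contrast with that method, the closure theorem of Section~\ref{closure} needs no logarithmic rate of smallness.

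\section{The Squared Distance Function and the First Variation}

We set $p=2k-4$ and $b=|\nabla^k\eta^M|^2$. The hypothesis $k>[n/2]+2$ means exactly $p>n$, and it is assumed from now on. All constants may depend on $M$, $m$ and $k$. Euclidean balls are denoted by $B_r(x)$.

Let $P$ be the matrix of the projection on the tangent space, $\B$ the second fundamental form and $\HH$ its trace. Except in the symbol $\nabla^k\eta^M$, we write $\nabla$ for the covariant derivative, with the normal connection on normal valued tensors. We write $D$ for the Euclidean differential, and $\partial$ for the tangential gradient acting on Euclidean components.

We give $P$ weight $0$ and each {\em curvature factor} $\nabla^a\B$ weight $a+1$. The symbol $\q^h$ denotes any array of universal polynomials in the components of these tensors, homogeneous of weight $h$. We write $\q^h_l$ if only orders $a\leq l$ occur. Equivalently, $\q^h_l$ is a polynomial in $P,\partial P,\dots,\partial^{l+1}P$. Thus
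$$
|\q^h_l|\leq C\N_l^h\,,\qquad\text{where }\ \N_l=\sum_{a=0}^l|\nabla^a\B|^{1/(a+1)}\,.
$$

We use the following known facts.

\begin{enumerate}
\item By~\cite[Corollary~2.4 and Proposition~2.6]{EM}, $\nabla^k\eta^M=\q^{k-2}_{k-3}$, one block of this tensor is a nonzero multiple of $\nabla^{k-3}\B+\q^{k-2}_{k-4}$, and $b\geq c|\B|^p$.
\item By~\cite{AM} and~\cite[Section~3]{EM}, if $\E$ is the $L^2$ gradient of $\W$, the flow of $\G^\eps$ has the normal velocity
\begin{equation}\label{flow}
v=\HH-\eps\E=\HH+c_0\eps(-\Delta)^{k-2}\HH+\eps\q^{p+1}_{p-1}\,,\qquad c_0>0\,.
\end{equation}
Every smooth initial immersion has a unique smooth flow, defined for all $t\geq0$, and $\frac{d}{dt}\G^\eps=-\int|v|^2d\mu$.
\item If $\Vol(\varphi)+\|\HH\|_{L^p}\leq\Lambda$, the Sobolev and Gagliardo--Nirenberg inequalities hold on $M$ with constants depending only on $\Lambda$ and on the exponents (\cite[Proposition~3.2]{EM}, \cite[Sections~5 and~6]{Ma}). Their proofs apply to any metric connection.
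\item A sequence of immersions of $M$ with bounded volume and with $|\nabla^s\B|\leq C_s$ for all $s$ subconverges smoothly, after translations and reparametrizations~\cite{Br}.
\end{enumerate}

If $\varphi_t$ is a flow with parameter $\eps$, then $r^{-1}\varphi_{r^2t}$ is a flow with parameter $\eps r^{-p}$. The natural length scale is therefore $\delta=\eps^{1/p}$.

\begin{lemma}\label{interp}
Let $l\geq1$ and $\gamma>0$. Suppose that every monomial of $Q=\q^{2l+2}$ has at least three curvature factors. Then
$$
\int\N_{l-1}^{2l+2}d\mu+\Bigl|\int Q\,d\mu\Bigr|\leq\gamma\int|\nabla^l\B|^2d\mu+C\int|\B|^{2l+2}d\mu\,,
$$
with $C$ independent of the immersion. Consequently,
\begin{equation}\label{coer}
\int\N_{k-3}^p\,d\mu\leq C\W\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $f(a)$ be the norm of $\nabla^a\B$ in $L^{(2l+2)/(a+1)}$. Hamilton's inequality~\cite[Theorem~12.1]{Ha} gives $f(a)^2\leq Cf(a-1)f(a+1)$ for $0<a<l$. Hence $f(a)\leq Cf(l)^{a/l}f(0)^{1-a/l}$, and Young's inequality bounds the first integral.

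In $\int Q\,d\mu$ we integrate by parts until no factor has order greater than $l$. Since there are at least three factors, at most one has order $l$. The new integrand is then bounded by $C|\nabla^l\B|\N_{l-1}^{l+1}+C\N_{l-1}^{2l+2}$, and the estimate follows.

Inequality~\eqref{coer} is immediate from fact~(1) if $k=3$. Otherwise, it follows from fact~(1) and the case $l=k-3$.
\end{proof}

We set $y_s=\int|\nabla^s\B|^2d\mu$. Integration by parts gives
\begin{equation}\label{logc}
y_s\leq Cy_l^{s/l}y_0^{1-s/l}\qquad\text{for }s\leq l\,.
\end{equation}

\begin{prop}\label{evol}
Along the flow of $\G^\eps$,
$$
y_s'+y_{s+1}+c_0\eps\,y_{s+k-1}\leq C\int|\B|^{2s+4}d\mu+C\eps\int|\B|^{2s+2k}d\mu\,,
$$
where $C$ does not depend on $\eps$ or on the flow.
\end{prop}

\begin{proof}
The computation is that of~\cite{BMN}. The time derivative of $\nabla^s\B$ equals $\nabla^{s+2}v$ plus terms $\nabla^{a_1}\B*\nabla^{a_2}\B*\nabla^{a_3}v$ with $a_1+a_2+a_3=s$. We insert~\eqref{flow}, use Simons' identity $\nabla^2\HH=\Delta\B+\B*\B*\B$, and commute derivatives by the Gauss and Ricci equations. This gives
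$$
y_s'=-2y_{s+1}-2c_0\eps\,y_{s+k-1}+\int\q^{2s+4}d\mu+\eps\int\q^{2s+2k}d\mu\,,
$$
where all the monomials have at least three curvature factors. We conclude by Lemma~\ref{interp} with $l=s+1$ and $l=s+k-1$.
\end{proof}

For a vector field $Y$ on $\R^{n+m}$ we define
$$
\|Y\|_\delta=\sum_{h=1}^{k-1}\delta^{h-1}\|D^hY\|_\infty\,,\qquad \dive_PY=\operatorname{tr}(P\,DY)\,.
$$

\begin{prop}\label{first}
Under a variation of $\varphi$ with arbitrary velocity $X$,
\begin{equation}\label{var}
\partial_t(b\,d\mu)=\sum_{i=1}^{k-1}\q^{p+1-i}_{k-3}*\partial^iX\,d\mu\,.
\end{equation}
If $\Vol(\varphi)\leq\Lambda$ and $\eps\W(\varphi)\leq\sigma\leq1$, then, with $C=C(\Lambda)$,
\begin{equation}\label{balance}
\Bigl|\int\dive_PY+\langle v,Y\rangle\,d\mu\Bigr|\leq C\sigma^{1/2}\|Y\|_\delta\,,\qquad \delta\int|\B|\,d\mu\leq C\sigma^{1/p}\,.
\end{equation}
\end{prop}

\begin{proof}
We have $\partial_tP=\q^0*\partial X$ and $\partial_td\mu=\q^0*\partial X\,d\mu$. For every function $f$ we also have $\partial_t\partial f=\partial\partial_tf+\q^0*\partial X*\partial f$. Since $b$ is a polynomial of weight $p$ in $P,\dots,\partial^{k-2}P$, formula~\eqref{var} follows by induction.

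For $X=Y\circ\varphi$ and $i\leq k-1$ we have $\partial^iX=\sum_{h=1}^i\q^{i-h}_{k-3}*D^hY$. Therefore
$$
\eps\Bigl|\int\langle\E,Y\rangle\,d\mu\Bigr|\leq C\sum_{h=1}^{k-1}\delta^{h-1}\|D^hY\|_\infty\int(\delta\N_{k-3})^{p+1-h}d\mu\,.
$$
The exponents $p+1-h$ lie in $[p/2,p]$, so both estimates follow from~\eqref{coer} and H\"older's inequality.
\end{proof}

\section{Convergence of the Flow}

In this section $\eps=1$.

\begin{teo}\label{conv}
Let $k>[n/2]+2$ and $\Lambda,t_*>0$. There are constants $C_s=C_s(\Lambda,t_*)$ such that every flow of $\G$ with $\G(\varphi_0)\leq\Lambda$ satisfies
\begin{equation}\label{length}
\sup_{t\geq t_*}\|\nabla^s\B\|_\infty+\int_{t_*}^{+\infty}\|\nabla^sv\|_\infty\,dt\leq C_s\qquad\text{for all }s\geq0\,.
\end{equation}
The maps $\varphi_t$ converge, without translations or reparametrizations, to a smooth critical immersion $\varphi_\infty$. There is $\alpha=\alpha(\Lambda)>0$ such that $\|\varphi_t-\varphi_\infty\|_{C^s}=O(t^{-\alpha})$ for every $s$. Finally, $\G$ has only finitely many critical values in $[0,\Lambda]$.
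\end{teo}

\begin{proof}
{\em Step 1: uniform smoothing.} The volume, $\|\B\|_{L^p}$ and $y_0$ are bounded in terms of $\Lambda$. If $2l+2>p$, fact~(3) gives
$$
\|\B\|_{L^{2l+2}}\leq C\|\B\|^a_{W^{l,2}}\|\B\|_{L^p}^{1-a}\,,\qquad a=\frac{1/p-1/(2l+2)}{1/p+l/n-1/2}\,,
$$
and $a(2l+2)<2$ precisely because $p>n$. Hence $\int|\B|^{2l+2}d\mu\leq\gamma y_l+C(\gamma,\Lambda)$ for all $l\geq1$ and $\gamma>0$. Proposition~\ref{evol} and~\eqref{logc} now give
$$
y_s'\leq-cy_s^{1+(k-1)/s}+C\qquad\text{for }s\geq1\,.
$$
So $y_s$ is bounded for $t\geq t_*$, whatever its initial value. By the Sobolev inequalities, $|\nabla^s\B|\leq C_s$ for $t\geq t_*$.

Let $\mathcal K$ be the set of immersions satisfying these bounds and $\G\leq\Lambda$. By fact~(4) it is compact modulo translations and reparametrizations. It contains every critical point with $\G\leq\Lambda$, as these are stationary flows.

{\em Step 2: a gradient inequality on all of $\mathcal K$.} Let $\psi\in\mathcal K$ be critical, and consider $u\mapsto\G(\psi+u)$ on small normal fields $u\in W^{2k-2,2}$. This space embeds in $C^k$, so the functional is analytic.

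In coordinates, its $L^2$ gradient is a sum of terms $A(x,u,Du)\prod_iD^{a_i}u$, where $A$ is analytic in $(u,Du)$, $a_i\geq2$ and $\sum(a_i-1)\leq2k-3$. At most one factor has $a_i>k$, so the gradient is an analytic map into $L^2$. By~\eqref{flow}, its differential at $0$ is $c_0(-\Delta)^{k-1}$ plus terms of lower order, hence Fredholm of index zero.

These are the hypotheses of the abstract \L ojasiewicz--Simon inequality (\cite{Ch}; see~\cite[Corollary~2.6]{Po}). It gives $\theta\in(0,1/2)$ such that, for small $u$,
$$
|\G(\psi+u)-\G(\psi)|^{1-\theta}\leq C\|v(\psi+u)\|_{L^2}\,.
$$
Near a noncritical $\psi\in\mathcal K$ we have instead $\|v\|_{L^2}\geq c$. Every immersion smoothly close to $\psi$ is a reparametrized normal graph over it, so finitely many of these neighborhoods cover $\mathcal K$. We obtain a nonempty finite set $\mathcal C\subset\R$ and a single $\theta\in(0,1/2)$ with
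\begin{equation}\label{loja}
\dist(\G(\varphi),\mathcal C)^{1-\theta}\leq C\|v(\varphi)\|_{L^2}\qquad\text{for all }\varphi\in\mathcal K\,.
\end{equation}
In particular, $\mathcal C$ contains all the critical values in $[0,\Lambda]$.

{\em Step 3: finite length.} All the derivatives of $v$ are bounded on $\mathcal K$, so interpolation gives $\|\nabla^sv\|_\infty\leq C\|v\|_{L^2}^{1-\theta}$. Where $v\neq0$ we have
$$
\|v\|_{L^2}^{1-\theta}=-\|v\|_{L^2}^{-1-\theta}\,\frac{d}{dt}\G(\varphi_t)\,.
$$
By~\eqref{loja} and a change of variable, for $t\geq t_*$,
\begin{equation}\label{tail}
\int_t^{+\infty}\|\nabla^sv\|_\infty\,dt'\leq C\int_{a_\infty}^{\G(\varphi_t)}\dist(a,\mathcal C)^{\theta^2-1}\,da\,,
\end{equation}
where $a_\infty$ is the limit of the energy. The integrand is integrable on $[0,\Lambda]$, which proves~\eqref{length}.

The metric evolves by $\partial_tg=-2\langle\B,v\rangle$, and all the covariant derivatives of the right side are integrable in time. As in~\cite[Section~14]{Ha}, the metrics are then uniformly equivalent and converge smoothly. Hence $\varphi_t$ converges smoothly to an immersion, which is critical since $\int_0^\infty\|v\|^2_{L^2}dt<\infty$.

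For large $t$, the function $h=\G(\varphi_t)-a_\infty$ equals $\dist(\G(\varphi_t),\mathcal C)$, so $h'\leq-ch^{2-2\theta}$. Thus $h=O(t^{-1/(1-2\theta)})$, and~\eqref{tail} gives the rate with $\alpha=\theta^2/(1-2\theta)$.
\end{proof}

\begin{rem}
As for the functionals of~\cite{MP}, the range of $k$ is optimal. On a sphere of radius $R$ we have $b=aR^{-p}$ with $a>0$, so $\dot R=-n/R-(n-p)aR^{-p-1}$. If $p\leq n$, the sphere collapses no later than at time $R(0)^2/2n$.
\end{rem}

\section{The Singular Limit at a Round Point}

Let $\varphi^\eps_t$ be the flow of $\G^\eps$ and $\varphi_t$ the mean curvature flow, both starting from $\varphi_0$. Let $T$ be the first singular time of $\varphi_t$. By~\cite[Theorem~1.1]{BMN}, $\varphi^\eps\to\varphi$ locally smoothly on $M\times[0,T)$.

We say that $\varphi_t$ {\em shrinks to the round point} $\bar x$ if $(\varphi_t-\bar x)/\sqrt{2n(T-t)}$ converges smoothly, up to reparametrization, to an embedded unit $n$--sphere centered at the origin. This holds for embedded plane curves~\cite{GH,Gr} and for strictly convex hypersurfaces~\cite{Hu}. For $n\geq2$ it also holds, in any codimension, if $\HH\neq0$ and $|\B|^2\leq\min\{\frac4{3n},\frac1{n-1}\}|\HH|^2$, by~\cite{AB}.

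\begin{teo}\label{round}
Let $k>[n/2]+2$, and let $n\geq2$ or $m=1$. Suppose that $\varphi_t$ shrinks to the round point $\bar x$, and set $\varphi_t\equiv\bar x$ for $t\geq T$. Then $\varphi^\eps\to\varphi$ uniformly on $M\times[0,+\infty)$. Moreover, there are $T_\eps\to T$ and $x_\eps\to\bar x$ such that
$$
\varphi^\eps_t(M)\subset B_{C\eps^{1/p}}(x_\eps)\qquad\text{for all }t\geq T_\eps\,,
$$
where $C$ depends only on $n$, $m$ and $k$.
\end{teo}

Fix $l=2k+n+2$. We call a smooth immersion $\psi$ {\em $\rho$--round at scale $r$ about $x$} if a reparametrization of $(\psi-x)/r$ is within $\rho$, in $C^l$, of a standard embedding of the unit sphere centered at the origin.

\begin{lemma}\label{step}
For small $\rho>0$ there is $\eps_0\in(0,1)$ with the following property. Let $\eps\leq\eps_0$, and let $\psi$ be $\rho$--round at scale $1$ about $0$. Then, at some time in $[\eps_0,1]$, the flow of $\G^\eps$ from $\psi$ is $\rho$--round at a scale in $[\eps_0,1/2]$ about a point of $B_2(0)$. Until that time it stays in $B_2(0)$.
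\end{lemma}

\begin{proof}
For $\eps\leq1$ the volume is bounded by the initial energy. As long as $|\B|\leq K$, Proposition~\ref{evol} therefore gives
\begin{equation}\label{unif}
y_s'+y_{s+1}\leq C(s,K)\,,
\end{equation}
uniformly in $\eps$.

Take first $K=2\sqrt n$. The quantities $y_s$ with $s\leq l-2$ are initially bounded, so they stay bounded for $t\leq1$ as long as $|\B|\leq K$. By fact~(3), $v$ is then bounded in $C^2$. Hence there is $t_*=c\rho$ such that the flow stays within $2\rho$ of the sphere in $C^2$ on $[0,t_*]$. By~\eqref{unif} and~\eqref{logc}, at time $t_*$ all the derivatives of $\B$ have bounds independent of $\psi$ and $\eps$.

Suppose that the lemma fails for $\eps_0=1/j$, for every $j$. After reparametrization and along a subsequence, the offending flows converge smoothly at time $t_*$ to an immersion $\bar\psi$. If $\rho$ is small, the results quoted above show that the mean curvature flow of $\bar\psi$ shrinks to a round point. By comparison with spheres, it stays in $B_{3/2}(0)$ and vanishes before time $3/4$. At some time $t'$ it is $\rho/2$--round at a scale less than $1/2$.

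It remains to see that the offending flows, restarted at $t_*$, converge smoothly to this flow on $[0,t']$. We argue as in~\cite{BMN}. Choose $K$ larger than the maximum of $|\B|$ for the mean curvature flow on $[0,t']$. Let $[0,t_j]\subset[0,t']$ be the largest interval on which the $j$--th flow has $|\B|\leq K$. By~\eqref{unif}, all derivatives are bounded there. Hence the flows subconverge to a mean curvature flow, which by uniqueness is that of $\bar\psi$. So $|\B|<K$ at time $t_j$ for large $j$, which forces $t_j=t'$. This gives the convergence, and a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{round}]
Take $t_0<T$ so close to $T$ that $\varphi_{t_0}$ is $\rho/2$--round at scale $r_0=\sqrt{2n(T-t_0)}$ about $x_0=\bar x$. For small $\eps$, the immersion $\varphi^\eps_{t_0}$ is $\rho$--round at this scale and $\eps r_0^{-p}\leq\eps_0$.

We apply Lemma~\ref{step} repeatedly after rescaling, as long as $\eps r_i^{-p}\leq\eps_0$. We obtain times, scales and centers with
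$$
\eps_0r_i^2\leq t_{i+1}-t_i\leq r_i^2\,,\qquad \eps_0r_i\leq r_{i+1}\leq r_i/2\,,\qquad|x_{i+1}-x_i|\leq2r_i\,,
$$
and the flow lies in $B_{2r_i}(x_i)$ during $[t_i,t_{i+1}]$. Let $I$ be the last index with $\eps r_I^{-p}\leq\eps_0$. Then $\delta\leq r_I\leq\eps_0^{-1-1/p}\delta$, where $\delta=\eps^{1/p}$.

The rescaled flow $\delta^{-1}\varphi^\eps_{t_I+\delta^2t}$ is a flow of $\G$, and its initial energy is bounded by a constant depending only on $n,m,k$. Moreover, $t_{I+1}-t_I\geq\eps_0\delta^2$. By~\eqref{length} with $t_*=\eps_0$, every point moves by at most $C\delta$ after time $t_{I+1}$. Thus $\varphi^\eps_t(M)\subset B_{C\delta}(x_I)$ for all $t\geq t_I$.

Finally, $|x_i-\bar x|\leq4r_0$ for all $i$, and $t_I-t_0\leq2r_0^2$. So the flow stays in $B_{6r_0+C\delta}(\bar x)$ after $t_0$. We conclude by letting $\eps\to0$ and then $t_0\to T$.
\end{proof}

\begin{es}\label{torus}
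Consider the tori $S^1_r\times S^1_R\subset\R^2\times\R^2$, with $r_0<R_0$ and $k\geq4$. Here $\eta^M=(|x|-r)^2+(|y|-R)^2$, so $b=a(r^{-p}+R^{-p})$ with $a>0$. By symmetry the flow preserves this family. With $u=\eps ar^{-p}$ and $U=\eps aR^{-p}$, it reads
$$
r\dot r=-1-U+(p-1)u\,,\qquad R\dot R=-1-u+(p-1)U\,.
$$
As long as $R$ stays away from zero, $U=O(\eps)$. Hence $r^2\to(r_0^2-2t)_+$, and
$$
\frac{d}{dt}\Bigl(R^2+\frac{r^2}{p-1}\Bigr)=-\frac{2p}{p-1}+O(\eps)\,.
$$
After $T=r_0^2/2$ the tori therefore converge to circles that shrink with $p/(p-1)$ times their curvature. This pointwise limit depends on $k$, and it is not a motion by mean curvature. It has zero area, so it is invisible in the sense of varifolds.
\end{es}

\section{A Closure Theorem for Almost Critical Immersions}\label{closure}

The estimates~\eqref{balance} do not bound the first variations of the immersions, so Allard's compactness theorem does not apply. The following result replaces it.

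\begin{prop}\label{clos}
Let $\varphi_j$ be smooth immersions of $M$ with bounded volumes, and let $v_j$ be fields along them with $\int|v_j|^2d\mu_j\leq K$. Suppose that there are positive $\delta_j\to0$ and $\omega_j\to0$ such that, for all $Y\in C^\infty_c$,
\begin{equation}\label{hyp}
\Bigl|\int\dive_PY+\langle v_j,Y\rangle\,d\mu_j\Bigr|\leq\omega_j\|Y\|_{\delta_j}\,,\qquad\delta_j\int|\B_j|\,d\mu_j\leq\omega_j\,.
\end{equation}
Then every varifold limit $V$ of the $\varphi_j$ is integral, and it has a generalized mean curvature with $\int|\HH|^2d\|V\|\leq K$.
\end{prop}

We obtain a lower density bound by projecting on $n$--planes. This method goes back to Almgren. It has recently been used, together with non--concentration estimates, for anisotropic Michael--Simon inequalities~\cite{DP,FT,DGPR}; the paper~\cite{FT} builds on work of Gennaioli and Rindler. The estimate that we need is of a similar nature, and we prove it directly by optimal transport.

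\begin{lemma}\label{convex}
For every compact $F\subset\R^n$ of positive measure there is a convex function $w\in C^{1,1}(\R^n)$ such that
$$
0\leq D^2w\leq I\,,\qquad\Delta w\geq1/2\ \text{ a.e. on }F\,,\qquad|Dw|\leq C_n|F|^{1/n}\,.
$$
\end{lemma}

\begin{proof}
Choose $f\in C_c(\R^n)$ with $1_F\leq f\leq1$ and $\int f\leq2|F|$. Define $R$ by $|B_R|=3|F|$, and let $\Omega$ be an open ball containing the closed $R$--neighborhood of $F$. The convex $R$--Lipschitz functions on $\overline\Omega$ that vanish at the center form a compact convex subset $\mathcal U$ of $C(\overline\Omega)$.

For $u\in\mathcal U$ define on $\Omega$
$$
g_u(z)=f(z+Du(z))+|F|/|\Omega|\,.
$$
The map $z\mapsto z+Du(z)$ does not decrease distances, so $\int_\Omega g_u\leq|B_R|$. Set $c_u=|B_R|/\int_\Omega g_u\geq1$. By Brenier's theorem~\cite{Bre}, there is a unique $\tilde u\in\mathcal U$ whose gradient pushes $c_ug_u\,dz$ to the Lebesgue measure on $B_R$.

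Uniform convergence in $\mathcal U$ implies a.e. convergence of the gradients. Together with uniqueness, this shows that $u\mapsto\tilde u$ is continuous. Let $u$ be a fixed point, given by Schauder's theorem. Extend it to a convex $R$--Lipschitz function on $\R^n$, and set
$$
w(x)=\min_z\bigl\{u(z)+|x-z|^2/2\bigr\}\,,\qquad Z(x)=x-Dw(x)\,.
$$
Then $w$ is convex, $0\leq D^2w\leq I$ and $|Dw|\leq R$. Moreover, $Z(x)=z$ if and only if $x-z$ is a subgradient of $u$ at $z$.

Let $A\subset F$ be a compact set on which $D^2w$ exists and $\Delta w<1/2$. For a.e. $z\in Z(A)\subset\Omega$, the function $u$ is differentiable at $z$, and the only preimage of $z$ under $Z$ is $z+Du(z)\in A$. For such $z$ we have $c_ug_u(z)\geq1$ and $Du(z)\in Dw(A)$. By the transport condition and the area formula,
$$
\int_A\det(I-D^2w)=|Z(A)|\leq|Dw(A)|\leq\int_A\det D^2w\,.
$$
On $A$ all the eigenvalues of $D^2w$ lie in $[0,1/2)$, so $\det D^2w<\det(I-D^2w)$. Therefore $|A|=0$.
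\end{proof}

\begin{proof}[Proof of Proposition~\ref{clos}]
We regard $\mu_j$ as a measure on $\R^{n+m}$, and assume that $\mu_j\to\mu=\|V\|$ and $|v_j|\mu_j\to\lambda$. The statement on $\HH$ follows at once from~\eqref{hyp}. At $\mu$--a.e. point $x$ we have $\lambda(\overline B_r(x))\leq C_x\mu(\overline B_r(x))$ for small $r$.

Let $\pi$ be the orthogonal projection on an $n$--plane, and $J(P)$ its Jacobian on the plane $P$. Take $\zeta\in C_c^\infty(\R^{n+m})$ and a smooth function $\chi$ on the Grassmannian, supported in $\{J>0\}$, both nonnegative. The weighted number of sheets
$$
\theta_j(y)=\sum_{z\in M,\ \pi\varphi_j(z)=y}\zeta(\varphi_j(z))\,\chi(P_j(z))
$$
is a smooth function of $y$. By the area formula, $\theta_j\,dy=\pi_\#(\zeta\chi J\mu_j)$ and
$$
\int|D\theta_j|\,dy\leq C\int_{\spt\zeta}1+|\B_j|\,d\mu_j\,.
$$
If $\varrho_j$ is an even mollifier at scale $\delta_j$, it follows from~\eqref{hyp} that
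\begin{equation}\label{moll}
\|\theta_j-\theta_j*\varrho_j\|_{L^1}\to0\,.
\end{equation}

{\em Step 1: $V$ is rectifiable.} Assume $\chi\leq J$. Let $w_j$ be given by Lemma~\ref{convex} for $F_j=\pi(\varphi_j(M)\cap\spt\zeta)$; if $|F_j|=0$, take $w_j=0$. Note that $|F_j|\leq\mu_j(\spt\zeta)$. Set $Y_j=Dw_j*\varrho_j$ and $X_j=\zeta\,Y_j\circ\pi$. The norms $\|X_j\|_{\delta_j}$ are bounded, because $|D^2w_j|\leq C$.

On the image of $\pi$, the matrix $\pi P\pi$ has eigenvalues in $[0,1]$ with product $J^2$. Hence $\pi P\pi\geq\chi JI$ there. Since $DY_j\geq0$,
$$
\int\dive_PX_j\,d\mu_j\geq\int\theta_j\dive Y_j\,dy-C|F_j|^{1/n}\int|D\zeta|\,d\mu_j\,.
$$
By~\eqref{moll} and the lemma,
$$
\int\theta_j\dive Y_j\,dy=\int(\theta_j*\varrho_j)\Delta w_j\,dy\geq\frac12\int\theta_j\,dy-o(1)\,.
$$
For the coordinate projections we have $\sum_\pi J_\pi^2=1$, so we can choose the functions $\chi_\pi$ with $\sum_\pi\chi_\pi J_\pi\geq1/2$. Summing over $\pi$ and using~\eqref{hyp}, we get in the limit
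$$
\int\zeta\,d\mu\leq C\mu(\spt\zeta)^{1/n}\Bigl(\int|D\zeta|\,d\mu+\int\zeta\,d\lambda\Bigr)\,.
$$

Let $f(r)=\mu(\overline B_r(x))$. Approximating the characteristic function of the ball, we find $f\leq Cf^{1/n}(f'+C_xf)$ for $\mu$--a.e. $x$ and a.e. small $r$. If $x$ is not an atom, the last term can be absorbed, so $(f^{1/n})'\geq c$. In either case the lower density at $x$ is positive. By Allard's theorem~\cite[5.5]{Al1}, $V$ is rectifiable.

{\em Step 2: the density is an integer.} At $\mu$--a.e. $x$, the blow--ups of $V$ converge to a plane $P_0$ with multiplicity $\theta_0\in(0,+\infty)$, and $r^{1-n}\lambda(\overline B_{3r}(x))\to0$. Dilating by $1/r$ preserves~\eqref{hyp}, with $\delta_j/r$ and $\omega_j/r^n$ in place of $\delta_j$ and $\omega_j$. By a diagonal argument we may thus assume that the immersions converge to $\theta_0P_0$, that~\eqref{hyp} holds, and that $\int_{B_3}|v_j|\,d\mu_j\to0$.

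Let $\pi$ be the projection on $P_0$ and $\Omega$ the unit disc of $P_0$. Take $\chi=1$ near $P_0$, and take $\zeta\in C_c^\infty(B_3)$ equal to $1$ on $B_2$. Then $\theta_j\to\theta_0$ on $\Omega$ as measures. The part of the immersion over $\Omega$ and in $\spt\zeta$ where $\zeta\chi\neq1$ has vanishing volume. So $\theta_j$ is an integer on $\Omega$, outside a set whose measure tends to zero. It is enough to prove that $\theta_j\to\theta_0$ in measure on a smaller disc.

Test~\eqref{hyp} with $\zeta\,Y\circ\pi$, where $Y\in C_c^\infty(\Omega;P_0)$. The integrals of $\zeta|\pi P\pi-\chi JI|$ and of $|D\zeta|$ over $\pi^{-1}(\Omega)$ tend to zero. Therefore $|\int\theta_j\dive Y|\leq o(1)\|Y\|_{\delta_j}$. Replacing $Y$ by $Y*\varrho_j$ and using~\eqref{moll}, we obtain
$$
\Bigl|\int\theta_j\dive Y\,dy\Bigr|\leq o(1)\|DY\|_\infty\qquad\text{for all }Y\in C_c^\infty(\tfrac12\Omega;P_0)\,.
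$$
By the Hahn--Banach theorem, $D\theta_j=\dive S_j$ in $\frac12\Omega$, for matrix valued measures $S_j$ whose masses tend to zero. After a further mollification, which changes $\theta_j$ by $o(1)$ in $L^1$, we may take $S_j$ smooth on $\frac13\Omega$.

We finish as in Allard's strong constancy lemma~\cite{Al2} (see also~\cite{DR}). For $h\in C_c^\infty(\frac13\Omega)$ we have $D(h\theta_j)=f_j+\dive(hS_j)$, with $f_j$ bounded in $L^1$. If $\Gamma$ is the fundamental solution of the Laplacian, then
$$
h\theta_j=D\Gamma*f_j+D\Gamma*\dive(hS_j)\,.
$$
The first term is precompact in $L^1_{\rm loc}$. The second tends to zero in distributions, and also in measure by the weak $L^1$ estimate of Calder\'on and Zygmund. Hence the first term tends to $h\theta_0$ in $L^1_{\rm loc}$, and $h\theta_j\to h\theta_0$ in measure.
\end{proof}

\section{The Singular Limit for All Times}

Let $M$ be oriented, fix $\varphi_0$, and set $\Lambda=\G(\varphi_0)$. Choose any function $\sigma=\sigma(\eps)\leq1$ with $\sigma\to0$ and $\eps/\sigma\to0$ as $\eps\to0$.

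For small $\eps$ we define a flow $\widetilde\varphi^\eps_t$ with a piecewise constant parameter $\eps_t$. It starts as the flow of $\G^\eps$ from $\varphi_0$. {\em Each time that $\eps_t\W$ reaches $\sigma$, we halve the parameter and continue from the same immersion.} Every halving lowers the energy by exactly $\sigma/2$. If $\nu(t)$ is the number of halvings up to time $t$, then
\begin{equation}\label{energy}
\G^{\eps_t}(\widetilde\varphi^\eps_t)+\int_0^t\!\!\int|v|^2d\mu\,ds+\frac\sigma2\,\nu(t)=\G^\eps(\varphi_0)\leq\Lambda\,,\qquad\eps_t\W(\widetilde\varphi^\eps_t)\leq\sigma\,.
\end{equation}

An oriented varifold is a measure on the pairs $(x,\xi)$, where $\xi$ is a unit simple $n$--vector. A {\em varifold solution} of mean curvature flow from $\varphi_0$ is a measurable family $V_t$ of oriented varifolds with a velocity $\mathbf v\in L^2(V_t\,dt)$, orthogonal to $\xi$. We require that, for a.e. $t$ and all smooth compactly supported $n$--forms $\omega$ and fields $Y$,
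\begin{gather}
\int\langle\omega,\xi\rangle\,dV_t=\int_M\varphi_0^*\omega+\int_0^t\!\!\int\langle d\omega,\mathbf v\wedge\xi\rangle\,dV_s\,ds\,,\label{s1}\\
\int\dive_\xi Y\,dV_t=-\int\langle\mathbf v,Y\rangle\,dV_t\,,\label{s2}\\
\|V_t\|(\R^{n+m})+\int_0^t\!\!\int|\mathbf v|^2dV_s\,ds\leq\Vol(\varphi_0)\,.\label{s3}
\end{gather}
These say that the associated current is transported by $\mathbf v$, that the average of $\mathbf v$ over $\xi$ is the mean curvature, and that area is dissipated at least at the expected rate. This adapts to immersions of any codimension the De~Giorgi type solutions of Hensel and Laux~\cite{HL}.

A family of measures $\mu_t$ is an {\em integral Brakke flow}~\cite{Bra} if, for a.e. $t$, it is the weight of an integral varifold with $\HH\in L^2(\mu_t)$, and
\begin{equation}\label{brakke}
\int\zeta\,d\mu_{t_2}-\int\zeta\,d\mu_{t_1}\leq\int_{t_1}^{t_2}\!\!\int\partial_t\zeta+\langle D\zeta,\HH\rangle-\zeta|\HH|^2\,d\mu_t\,dt
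\end{equation}
for all $0\leq t_1\leq t_2$ and all nonnegative $\zeta\in C_c^\infty(\R^{n+m}\times[0,+\infty))$.

\begin{teo}\label{limit}
Let $k>[n/2]+2$.
\begin{enumerate}
\item The flow $\widetilde\varphi^\eps$ is defined for all times, with at most $2\Lambda/\sigma$ halvings, and it converges smoothly as $t\to+\infty$. On any compact interval before the first singular time of the mean curvature flow, it coincides with $\varphi^\eps$ for small $\eps$.
\item Every sequence $\eps_j\to0$ has a subsequence along which the oriented varifolds $V^j_t$ of $\widetilde\varphi_t^{\eps_j}$ satisfy $V^j_t\,dt\to V_t\,dt$, where $V_t$ is a varifold solution from $\varphi_0$ on $[0,+\infty)$.
\item Let $K>0$, and fix a distance inducing weak convergence on the unoriented varifolds of mass at most $\Lambda$. Outside a set of times of measure at most $\Lambda/K$, depending on $j$, the distance of $V^j_t$ from the integral varifolds with $\int|\HH|^2\leq K$ tends to zero uniformly in $t$.
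\item If $n=1$, then along a further subsequence $\|V^j_t\|\to\mu_t$ for every $t\geq0$, where $\mu_t$ is an integral Brakke flow. For a.e. $t$, its varifold is $V_t$ without the orientation. The same holds for every $n$, provided that
\begin{equation}\label{cond}
\int_0^{t}\!\!\int\eps_s^2\,|\B|^{2p}\,d\mu\,ds\to0\qquad\text{for every }t>0\,.
\end{equation}
\end{enumerate}
\end{teo}

The case of curves rests on the following pointwise bound.

\begin{lemma}\label{curves}
If $n=1$, every closed curve satisfies $\eps\|\B\|_\infty^p\leq C(1+\|v\|_{L^1})$, where $v=\HH-\eps\E$ and $C$ depends only on $k$ and $m$.
\end{lemma}

\begin{proof}
Let $s$ be the arclength, $L$ the length, $\tau$ the unit tangent and $\kappa=\partial_s\tau$. In this proof the polynomials $\q$ may contain $\tau$, with weight zero. Formula~\eqref{var} takes the form $\partial_t(b\,ds)=\sum_{i=1}^{k-1}\langle a_i,\partial_s^iX\rangle\,ds$, with $a_i=\q^{p+1-i}_{k-3}$.

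Set $G=\sum_i(-\partial_s)^{i-1}a_i$. Then $\E=-\partial_sG$, and comparison with~\eqref{flow} shows that
\begin{equation}\label{G}
G=\pm c_0\,\partial_s^{p-1}\kappa+\q^p_{p-2}\,.
\end{equation}
The variation $X=\varphi$ is a dilation, under which $b\,ds$ is homogeneous of degree $1-p$. Hence
\begin{equation}\label{poho}
(p-1)\,b=-\langle G,\tau\rangle+\partial_s\q^{p-1}_{p-2}\,.
\end{equation}

The field $F=\tau+\eps G$ satisfies $\partial_sF=v$, so its oscillation is at most $\|v\|_{L^1}$. By~\eqref{coer}, $|\int F\,ds|=\eps|\int a_1\,ds|\leq C\eps\W$. Integrating~\eqref{poho} and using $\int\tau\,ds=0$, we get
$$
(p-1)\eps\W=L-\int\langle F,\tau\rangle\,ds\leq L(1+\|v\|_{L^1})\,.
$$
This bounds the average of $F$, and so $\eps\|G\|_\infty\leq C(1+\|v\|_{L^1})$.

It remains to show that $\|\kappa\|_\infty^p\leq C\|G\|_\infty$. If this fails, rescaling gives closed curves, viewed as periodic maps on $\R$, with $\|\kappa_j\|_\infty=|\kappa_j(0)|=1$ and $\|G_j\|_\infty\to0$. Let $A_j=\|\partial_s^{p-1}\kappa_j\|_\infty$. Every monomial of $\q^p_{p-2}$ carries at most $p-2$ derivatives in total. So~\eqref{G} and the Landau--Kolmogorov inequalities give $A_j\leq C+CA_j^{(p-2)/(p-1)}$, and $A_j$ is bounded.

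A subsequence converges locally to a complete curve with $|\kappa(0)|=1$, on which $\kappa,\dots,\partial_s^{p-2}\kappa$ are bounded and Lipschitz. By~\eqref{poho} and $b\geq c|\kappa|^p$, this curve satisfies
$$
c\int_{-R}^R|\kappa|^p\,ds\leq\bigl[\q^{p-1}_{p-2}\bigr]_{-R}^R\qquad\text{for all }R>0\,.
$$
The right side is bounded, so $\kappa\in L^p$ and $\kappa\to0$ at infinity. By interpolation, its derivatives up to order $p-2$ tend to zero as well. Then the right side tends to zero as $R\to+\infty$, and $\kappa\equiv0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{limit}]
(1) The number of halvings is bounded by~\eqref{energy}, and after the last one Theorem~\ref{conv} applies. On a compact interval before the first singular time, $\W(\varphi^\eps_t)$ is bounded by~\cite[Theorem~1.1]{BMN}. Since $\eps/\sigma\to0$, the threshold is not reached there.

(2) By~\eqref{energy}, along a subsequence $V^j_t\,dt\to V_t\,dt$ and $v_jV^j_t\,dt\to\mathbf vV_t\,dt$, and the $L^2$ norms of the velocities are lower semicontinuous. Orthogonality to $\xi$ is a linear condition, so it passes to the limit.

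Each flow satisfies~\eqref{s1}, by the formulas of Cartan and Stokes. It satisfies~\eqref{s2} up to an error $C\sigma^{1/2}\|Y\|_{\delta}$, by~\eqref{balance}. It satisfies~\eqref{s3} up to the error $\eps\W(\varphi_0)$, by~\eqref{energy}. We multiply these relations by nonnegative test functions of $t$, integrate, and pass to the limit.

(3) By~\eqref{energy}, the times at which $\|v_j\|_{L^2}^2>K$ form a set of measure at most $\Lambda/K$. Along any sequence of the remaining times, Proposition~\ref{first} gives the hypotheses of Proposition~\ref{clos}. So every limit point is integral, with $\int|\HH|^2\leq K$.

(4) We drop the indices $j$ and $t$ from the parameter, and set
$$
Z=\eps^2\int|\B|^{2p}d\mu\,,\qquad\Phi=\eps^2\int\N_{p-1}^{2p}\,d\mu\,.
$$
If $n=1$, Lemma~\ref{curves} and~\eqref{energy} give $Z\leq C\sigma(1+\|v\|_{L^2})$, so~\eqref{cond} holds. We now assume~\eqref{cond}, for any $n$.

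Multiply~\eqref{flow} by $\eps(-\Delta)^{k-3}\HH$ and integrate. The term containing $\HH$ alone is nonnegative. By the Codazzi equations, the leading term equals $c_0\eps^2y_{p-1}$, up to monomials with at least three curvature factors. Lemma~\ref{interp} with $l=p-1$ then gives
$$
\Phi\leq CZ+C\eps\|v\|_{L^2}\|\nabla^{p-2}\B\|_{L^2}\leq CZ+C\delta\|v\|_{L^2}(1+\Phi^{1/2})\,.
$$
Hence $\Phi\leq C(Z+\delta\|v\|_{L^2}+\delta^2\|v\|_{L^2}^2)$, and $\Phi\to0$ in $L^1_{\rm loc}([0,+\infty))$.

Consider the energy measure $e=(1+\eps b)\mu$. We multiply~\eqref{var}, with $X=v$, by $\zeta$, and integrate by parts until $v$ carries no derivatives. The terms in which $\zeta$ is not differentiated add up to $\int\zeta\langle\E,v\rangle\,d\mu$. Therefore, between two halvings,
\begin{align*}
\frac{d}{dt}\int\zeta\,de={}&\int\partial_t\zeta\,de+\int\langle D\zeta,v\rangle-\zeta|v|^2\,d\mu\\
&+\eps\sum_{h=1}^{k-1}\int\q^{p+1-h}_{p-1}*D^h\zeta*v\,d\mu\,.
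\end{align*}
The last sum is bounded by $C(\zeta)\|v\|_{L^2}(\Phi^{1/2}+\eps)$, so it tends to zero in $L^1_{\rm loc}$. A halving decreases $e$, and $e-\mu$ has mass at most $\sigma$. Thus the approximating flows satisfy~\eqref{brakke} with $v$ in place of $\HH$, up to an error that tends to zero locally uniformly in $t_1$ and $t_2$.

The rest follows Ilmanen's scheme~\cite{Il}. For $\zeta\geq0$ independent of time we have $\langle D\zeta,v\rangle-\zeta|v|^2\leq C(\zeta)$. So the functions $\int\zeta\,d\|V^j_t\|-Ct$ are nonincreasing up to $o(1)$. By Helly's theorem and a diagonal argument, $\|V^j_t\|\to\mu_t$ for every $t$, along a subsequence.

By Fatou's lemma and Proposition~\ref{clos}, for a.e. $t$ the measure $\mu_t$ is the weight of an integral varifold, which it determines uniquely. The same proposition shows that the unoriented $V^j_t$ converge to this varifold along every subsequence on which $\|v_j(t)\|_{L^2}$ is bounded. The times with $\|v_j\|_{L^2}^2>K$ have measure at most $\Lambda/K$. By dominated convergence, and then letting $K\to+\infty$, this varifold is the unoriented $V_t$ for a.e. $t$.

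Finally, \eqref{s2} gives $v_j\|V^j_t\|\,dt\to\HH\mu_t\,dt$. Inequality~\eqref{brakke} follows by lower semicontinuity.
\end{proof}

If $\sup_t\eps\W(\varphi^\eps_t)\to0$, one can choose $\sigma$ so that no halving ever occurs. Theorem~\ref{limit} then applies to De~Giorgi's original flows. Hence the convergence of these flows to an integral Brakke flow is reduced to two estimates, the second of which follows from the first for curves. We leave them as an open problem.

\smallskip
{\em For a fixed smooth initial immersion and constant $\eps$, is it true that $\sup_t\eps\W(\varphi^\eps_t)\to0$, and that~\eqref{cond} holds, as $\eps\to0$?}

\begin{thebibliography}{99}

\bibitem{Al1} W.~K. Allard, \emph{On the first variation of a varifold}, Ann. of Math. \textbf{95} (1972), 417--491.

\bibitem{Al2} W.~K. Allard, \emph{An integrality theorem and a regularity theorem for surfaces whose first variation with respect to a parametric elliptic integrand is controlled}, Proc. Sympos. Pure Math. \textbf{44} (1986), 1--28.

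\bibitem{AM} L.~Ambrosio and C.~Mantegazza, \emph{Curvature and distance function from a manifold}, J. Geom. Anal. \textbf{8} (1998), 723--748.

\bibitem{AB} B.~Andrews and C.~Baker, \emph{Mean curvature flow of pinched submanifolds to spheres}, J. Differential Geom. \textbf{85} (2010), 357--395.

\bibitem{BLNS} G.~Bellettini, V.~Lorenzini, M.~Novaga and R.~Scala, \emph{A fourth-order regularization of the curvature flow of immersed plane curves with Dirichlet boundary conditions}, arXiv:2601.04385.

\bibitem{BMN} G.~Bellettini, C.~Mantegazza and M.~Novaga, \emph{Singular perturbations of mean curvature flow}, J. Differential Geom. \textbf{75} (2007), 403--431.

\bibitem{Bra} K.~A. Brakke, \emph{The motion of a surface by its mean curvature}, Princeton University Press, 1978.

\bibitem{Bre} Y.~Brenier, \emph{Polar factorization and monotone rearrangement of vector-valued functions}, Comm. Pure Appl. Math. \textbf{44} (1991), 375--417.

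\bibitem{Br} P.~Breuning, \emph{Immersions with bounded second fundamental form}, J. Geom. Anal. \textbf{25} (2015), 1344--1386.

\bibitem{Ch} R.~Chill, \emph{On the \L ojasiewicz--Simon gradient inequality}, J. Funct. Anal. \textbf{201} (2003), 572--601.

\bibitem{DG} E.~De~Giorgi, \emph{Congetture riguardanti alcuni problemi di evoluzione}, Duke Math. J. \textbf{81} (1996), 255--268.

\bibitem{DGPR} G.~De~Philippis, L.~Gennaioli, A.~Pigati and F.~Rindler, \emph{Scale-invariant bounds on thin sets for measures satisfying a first-order PDE and the anisotropic Michael--Simon inequality}, arXiv:2609.34573.

\bibitem{DP} G.~De~Philippis and A.~Pigati, \emph{Michael--Simon inequality for anisotropic energies close to the area via multilinear Kakeya-type bounds}, arXiv:2601.10647.

\bibitem{DR} G.~De~Philippis and F.~Rindler, \emph{On the structure of $\mathcal A$-free measures and applications}, Ann. of Math. \textbf{184} (2016), 1017--1039.

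\bibitem{EM} M.~Eminenti and C.~Mantegazza, \emph{Some properties of the distance function and a conjecture of De~Giorgi}, J. Geom. Anal. \textbf{14} (2004), 267--279; arXiv:math/0306141.

\bibitem{FT} B.~Firester and R.~Tsiamis, \emph{The anisotropic Michael--Simon inequality}, arXiv:2608.31164.

\bibitem{GH} M.~Gage and R.~S. Hamilton, \emph{The heat equation shrinking convex plane curves}, J. Differential Geom. \textbf{23} (1986), 69--96.

\bibitem{Gr} M.~A. Grayson, \emph{The heat equation shrinks embedded plane curves to round points}, J. Differential Geom. \textbf{26} (1987), 285--314.

\bibitem{Ha} R.~S. Hamilton, \emph{Three-manifolds with positive Ricci curvature}, J. Differential Geom. \textbf{17} (1982), 255--306.

\bibitem{HL} S.~Hensel and T.~Laux, \emph{A new varifold solution concept for mean curvature flow: convergence of the Allen--Cahn equation and weak-strong uniqueness}, arXiv:2109.04233.

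\bibitem{Hu} G.~Huisken, \emph{Flow by mean curvature of convex surfaces into spheres}, J. Differential Geom. \textbf{20} (1984), 237--266.

\bibitem{Il} T.~Ilmanen, \emph{Convergence of the Allen--Cahn equation to Brakke's motion by mean curvature}, J. Differential Geom. \textbf{38} (1993), 417--461.

\bibitem{Ma} C.~Mantegazza, \emph{Smooth geometric evolutions of hypersurfaces}, Geom. Funct. Anal. \textbf{12} (2002), 138--182.

\bibitem{MP} C.~Mantegazza and M.~Pozzetta, \emph{Asymptotic convergence of evolving hypersurfaces}, Rev. Mat. Iberoam. \textbf{38} (2022), 1927--1944.

\bibitem{Po} M.~Pozzetta, \emph{Convergence of elastic flows of curves into manifolds}, Nonlinear Anal. \textbf{214} (2022), 112581.

\bibitem{Ri} T.~Rivi\`ere, \emph{A viscosity method in the min-max theory of minimal surfaces}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{126} (2017), 177--246.

\bibitem{Si} L.~Simon, \emph{Asymptotics for a class of non-linear evolution equations, with applications to geometric problems}, Ann. of Math. \textbf{118} (1983), 525--571.

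\end{thebibliography}

\end{document}
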